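\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Finiteness of congruence families]{Congruences of Atkin--O'Brien and Radu--Sellers type hold for only finitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P83, 11F33, 11F37}
\keywords{Partitions; Broken $k$-diamonds; Congruences; Modular forms; Supersingular points}

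\begin{abstract}
In 1967, Atkin and O'Brien showed that the partition numbers on a progression of modulus $13^{\alpha+2}$ are proportional, modulo $13^\alpha$, to those on a progression of modulus $13^{\alpha}$. Congruences of this shape are now known for every prime $5\le\ell\le31$. For broken $3$-diamond partitions and $\ell=2$, they were conjectured by Radu and Sellers and proved in corrected form by Chen, Chen and Yin. We show that such congruences are sporadic. For every nonzero weakly holomorphic modular form of negative weight, integral or half-integral, and every fixed $\alpha$, they hold for only finitely many primes $\ell$, even modulo $\ell$. In integral weight we also exclude three-term congruences. The proof applies Stepanov's method to the supersingular points of a modular curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. For a prime $\ell\ge5$ and $\alpha\ge1$, let $\delta_{\ell,\alpha}$ be the least positive solution of $24\delta\equiv1\pmod{\ell^\alpha}$. Ramanujan's congruences, as extended by Watson \cite{Watson} and Atkin \cite{Atkin}, show that $p(\ell^\alpha n+\delta_{\ell,\alpha})$ tends to zero $\ell$-adically for $\ell=5,7,11$. For $\ell=13$, Atkin and O'Brien \cite{AO} found a substitute: there are integers $K_\alpha$ with
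\begin{equation}\label{AO}
p(13^{\alpha+2}n+\delta_{13,\alpha+2})\equiv K_\alpha\,p(13^{\alpha}n+\delta_{13,\alpha})\pmod{13^\alpha}
\end{equation}
for all $n\ge0$. In 2012, Folsom, Kent and Ono \cite{FKO} obtained congruences of this shape for all primes $5\le\ell\le31$. See \cite{BW,BLMT} for refinements and for other generating functions.

The broken $k$-diamond partitions of Andrews and Paule \cite{AP} are counted by
\[
\sum_{n\ge0}\Delta_k(n)q^n=\prod_{n\ge1}\frac{(1-q^{2n})(1-q^{(2k+1)n})}{(1-q^n)^3(1-q^{(4k+2)n})}.
\]
In 2013, Radu and Sellers \cite{RS} conjectured a $2$-adic analogue of \eqref{AO} for $\Delta_3$. Chen, Chen and Yin \cite{CCY} corrected the modulus and proved that
\begin{equation}\label{RS}
\Delta_3(\lambda_\alpha)\Delta_3(2^{\alpha+2}n+\lambda_{\alpha+2})\equiv\Delta_3(\lambda_{\alpha+2})\Delta_3(2^{\alpha}n+\lambda_\alpha)\pmod{2^{2\lfloor\alpha/2\rfloor}},
\end{equation}
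where $\lambda_\alpha$ is the least positive solution of $3\lambda\equiv1\pmod{2^\alpha}$. The numbers $\Delta_3(\lambda_\alpha)$ are odd \cite{Xia}.

For which primes do such congruences exist? The theorem of \cite{FKO} comes from an upper bound for the rank of a module of modular forms, and this bound exceeds $1$ when $\ell>31$. That does not rule out a congruence, since a given generating function may be an eigenvector inside a large module. For the one-term congruence $p(\ell n+\beta)\equiv0\pmod\ell$, Ahlgren and Boylan \cite{AB} proved that $\ell\in\{5,7,11\}$, building on work of Kiming and Olsson \cite{KO}. Sinick \cite{Sinick} and Dewar \cite{Dewar} proved finiteness theorems for one-term congruences of other eta-quotients, and Rolen \cite{Rolen1,Rolen2} recently settled the case of the smallest parts function. We know of no corresponding result for \eqref{AO} or \eqref{RS}. In this paper we prove one for all weakly holomorphic modular forms of negative weight.

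\begin{theorem}\label{main}
Let $f=\sum c(n)q^n$ be a weakly holomorphic modular form of weight $\kappa\in\frac12\Z$ on some $\Gamma_0(N)$, with a Dirichlet character and with coefficients in a number field $K$. Suppose that $f$ has a pole at some cusp, and fix $\alpha\ge0$. The following hold for all but finitely many primes $\fl$ of $K$, where $\ell$ denotes the residue characteristic of $\fl$.
\begin{enumerate}
\item If $\kappa\in\Z$ and $\kappa\le1$, then the three sequences $c(\ell^\alpha n)$, $c(\ell^{\alpha+1}n)$, $c(\ell^{\alpha+2}n)$, $n\in\Z$, are linearly independent modulo $\fl$.
\item If $\kappa\notin\Z$ and $\kappa<0$, then the two sequences $c(\ell^\alpha n)$, $c(\ell^{\alpha+2}n)$, $n\in\Z$, are linearly independent modulo $\fl$.
\end{enumerate}
\end{theorem}

In particular, $p(n)$ and each $\Delta_k(n)$ have families of the form \eqref{AO} or \eqref{RS} for only finitely many primes; see Theorem \ref{thm-partitions}. The same is true for every eta-quotient of negative weight, with no condition on the genus or the cusp count of its modular curve.

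The bound $\kappa\le1$ in (1) is sharp, because the weight $2$ form $q\,dj/dq$ has $c(\ell n)\equiv0\pmod\ell$ for every $\ell$. For two-term congruences in half-integral weights $\kappa\ge3/2$, see \cite{Wang}. We do not treat weight $1/2$. Our finite exceptional set depends on $\alpha$, and we do not compute it. In particular, we do not prove that $31$ is the last prime for $p(n)$.

The idea is to turn a congruence into a solution $I$ of a differential equation modulo $\ell$ which has $O(\ell)$ poles and is regular at nearly all supersingular points. An auxiliary polynomial in $I$ then has more zeros than its degree allows. This is Stepanov's method \cite{Stepanov}, applied, as in Heath-Brown's work \cite{HB}, to a function resembling a logarithm. The study of the $U$-operator through poles at supersingular points goes back to Dwork and Koike \cite{Koike}. In half-integral weight we also use duality in the manner of Zagier \cite{Zagier} and the Shimura lift; Rolen \cite{Rolen2} combines duality with lifts in a related way.

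Section \ref{sec-pre} collects facts on modular forms modulo $\ell$. Section \ref{sec-ss} contains the argument at the supersingular points. Sections \ref{sec-int} and \ref{sec-half} prove the two parts of Theorem \ref{main}, and Section \ref{sec-app} returns to partitions.

\section{Preliminaries}\label{sec-pre}

Throughout, $\ell$ is a prime that is large in terms of the fixed data, and implied constants do not depend on $\ell$. We reduce algebraic numbers modulo a prime $\fl$ of $\overline\Q$ above $\ell$, with residue field $\F=\overline\F_\ell$. We write $[q^n]\phi$ for a Fourier coefficient of $\phi$. The geometric facts recalled here can be found in \cite{Gross,Katz}.

Fix $N\ge5$. Let $X$ be the curve $X_1(N)$ over $\F$, in the model for which the cusp $\infty$ is rational over $\F_\ell$. Let $Y$ be the complement of the cusps and $S\subset Y$ the set of supersingular points. Let $\omega$ be the Hodge bundle. Its degree $\nu>0$ depends only on $N$, and $\omega^2\cong\Omega^1(\text{cusps})$.

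\begin{definition}
For $w\in\Z$, let $\cF_w$ be the space of rational sections of $\omega^w$. For $\phi\in\cF_w$, let $\ord_x\phi$ be its order at $x\in X$, and let $h(\phi)$ be its number of poles, counted with multiplicity.
\end{definition}

A nonzero $\phi\in\cF_w$ has $h(\phi)+w\nu$ zeros. It is determined by its weight and its $q$-expansion at $\infty$.

Let $A$ and $B$ be the reductions of the Eisenstein series $E_{\ell-1}$ and $E_{\ell+1}$. The form $A$ has expansion $1$ at every cusp. Its zeros are simple and make up $S$, so $|S|=(\ell-1)\nu$. The form $B$ does not vanish on $S$, and $B/A\in\cF_2$ has the $q$-expansion of $E_2$. We put
\[
E_2:=B/A,\qquad t:=A/B\in\cF_{-2}.
\]
Thus $t$ has a simple zero at each point of $S$, and $h(t)=(\ell+1)\nu$.

The operator $\theta=q\,d/dq$ maps $\cF_w$ to $\cF_{w+2}$, and it acts as $q\,d/dq$ at every cusp. On $\cF_w$ we have $12\theta=\partial+wE_2$, where $\partial$ is the Serre derivative. This is a first-order differential operator, regular on all of $X$. In a local coordinate $y$ at a point of $Y$, it has the form $\varepsilon\,d/dy+(\text{regular function})$ with $\varepsilon$ a unit. From $12\theta E_2=E_2^2-E_4$ we obtain, for $\phi\in\cF_{w+2i}$,
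\begin{equation}\label{theta-t}
12\,\theta(\phi t^i)=(w+i)\phi t^{i-1}+(\partial\phi)t^i+iE_4\phi t^{i+1}.
\end{equation}

\begin{lemma}\label{order}
Let $\phi\in\cF_w$, $x\in Y$ and $i=\ord_x\phi$. Then $\ord_x\theta\phi\ge i-1$. For $x\in S$, equality holds if and only if $\ell\nmid w+i$. For $x\notin S$, it holds if and only if $\ell\nmid i$.
\end{lemma}

\begin{proof}
For $x\in S$, apply \eqref{theta-t} to $\phi t^{-i}$, which is a unit at $x$. For $x\notin S$, use the local form of $\partial$ and the regularity of $E_2$ at $x$.
\end{proof}

The next lemma is Bol's identity modulo $\ell$.

\begin{lemma}\label{bol}
If $\phi\in\cF_w$, $n\ge0$ and $w+n\equiv1\pmod\ell$, then $\theta^n\phi$ is regular wherever $\phi$ is.
\end{lemma}

\begin{proof}
Put $\phi_0=\phi$ and $\phi_{r+1}=\partial\phi_r-r(r+w-1)E_4\phi_{r-1}$. Each $\phi_r$ is regular wherever $\phi$ is. Induction on $n$ gives
\[
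(12\theta)^n\phi=\sum_{r=0}^n\binom nr(w+r)(w+r+1)\cdots(w+n-1)\,E_2^{n-r}\phi_r .
\]
Every term with $r<n$ contains the factor $w+n-1\equiv0$.
\end{proof}

\begin{definition}
The $\F$-linear operators $U$ and $V$ are given by
\[
U\sum c(n)q^n=\sum c(\ell n)q^n,\qquad V\sum c(n)q^n=\sum c(n)q^{\ell n}.
\]
\end{definition}

Let $\sigma:X\to X$ be the Frobenius morphism. It permutes the points of $X$ and preserves $S$ and the set of cusps. For $\phi\in\cF_w$ we have $V\phi=A^{-w}\sigma^*\phi\in\cF_w$, and hence
\begin{equation}\label{ordV}
\ord_xV\phi=\ell\,\ord_{\sigma x}\phi-w\,\ord_xA .
\end{equation}
The kernel of $\theta$ on $\cF_w$ is $V\cF_w$. It follows that $U$ preserves $\cF_w$ and that
\begin{equation}\label{VU}
VU\phi=\phi-A^{-2}\theta^{\ell-1}\phi .
\end{equation}
In particular, if $x\notin S$ and $\phi$ is regular at $x$, then $U\phi$ is regular at $\sigma x$.

\section{The $U$-operator at the supersingular points}\label{sec-ss}

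In this section we fix an integer $a\ge1$ and work in weight $2-a$.

\begin{definition}
Let $\cM$ be the space of $\phi\in\cF_{2-a}$ that have at most simple poles on $S$ and no other poles.
\end{definition}

\begin{lemma}\label{local}
Let $\phi\in\cF_{2-a}$ have at most a simple pole at $x\in S$. Then $\theta^a\phi$ has at most a simple pole at $x$, and $U\phi$ has at most a simple pole at $\sigma x$. Moreover, $U\phi$ is regular at $\sigma x$ if and only if $\theta^a\phi$ is regular at $x$.
\end{lemma}

\begin{proof}
Lemma \ref{bol}, applied to $A\phi$, shows that $A\theta^a\phi$ is regular at $x$. Suppose that $\theta^a\phi$ has a pole at $x$. We apply $\theta$ to it $\ell-1-a$ times. The number $w+i$ of Lemma \ref{order} runs through $a+1,\dots,\ell-1$, so the order drops by one at each step. By \eqref{VU}, $\ord_xVU\phi=a-2-\ell$. By \eqref{ordV}, $\ord_{\sigma x}U\phi=-1$.

If $\theta^a\phi$ is regular at $x$, the same steps give $\ord_xVU\phi>a-2-\ell$, and so $\ord_{\sigma x}U\phi\ge0$.
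\end{proof}

\begin{lemma}\label{kernel}
The operator $U$ preserves $\cM$. The kernel of $U^\alpha$ on $\cM$ has dimension at most $\alpha((a+2)\nu+1)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{local}. If $\phi\in\cM$ and $U\phi=0$, then $\theta^a\phi\in H^0(X,\omega^{a+2})$ by the same lemma, and $\theta^a\phi$ determines $\phi$ by \eqref{VU}. So $\ker U$ has dimension at most $(a+2)\nu+1$.
\end{proof}

For $\phi\in\cF_{2-a}$ we define
\[
J(\phi):=\theta^{a-1}U\phi+V\langle\ell\rangle\theta^{a-1}\phi\in\cF_a,
\]
where $\langle\ell\rangle$ is the diamond operator. Note that $\theta J(\phi)=\theta^aU\phi$.

\begin{lemma}\label{primitive}
If $\phi$ is regular at all but $C$ points of $S$, then $J(\phi)$ is regular at all but $2C$ points of $S$.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is regular on $Y$. Since $Y_1(N)$ is affine, $\phi$ lifts to a weakly holomorphic form $\tilde\phi$ over the Witt vectors of $\F$. In characteristic zero, $T_\ell=U+\ell^{1-a}V\langle\ell\rangle$ in weight $2-a$. By Bol's identity,
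\[
\theta^{a-1}T_\ell\tilde\phi=\theta^{a-1}U\tilde\phi+V\langle\ell\rangle\theta^{a-1}\tilde\phi
\]
is weakly holomorphic of weight $a$. Its $q$-expansion is integral and reduces to that of $J(\phi)$. By the $q$-expansion principle, $J(\phi)$ is regular on $Y$.

In general, choose $\phi'$ regular on $Y$ that agrees with $\phi$ to very high order at each point of $S$ where $\phi$ is regular. By \eqref{ordV}, \eqref{VU} and Lemma \ref{order}, $J(\phi-\phi')$ is regular at $x\in S$ unless $\phi$ has a pole at $\sigma^{-1}x$ or at $\langle\ell\rangle\sigma x$.
\end{proof}

We now come to the main estimate.

\begin{prop}\label{stepanov}
Fix $N$, $a$ and $C$, and let $\ell$ be sufficiently large. Let $I\in\cF_a$ and $\psi=\theta I$. Suppose that
\[
h(I)\le C\ell,\qquad h(\psi)\le C,
\]
and that $I$ is regular at all but $C$ points of $S$. Then $\psi$ has no pole on $Y$ of order $m$ with $1\le m\le a+1$.
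\end{prop}

\begin{proof}
Suppose that $\psi$ has such a pole at $z\in Y$. Fix an integer $L$ with
\begin{equation}\label{L}
(L^2-1)\nu>L(C+\nu).
\end{equation}
Consider the series
\[
H(T)=\sum_{i\ge1}\frac{T^i}{(i+m-1)(i+m)\cdots(i+a)}\in\Q[[T]].
\]
The product is not empty, since $m\le a+1$. Thus infinitely many primes occur in the denominators, and $H$ is transcendental over $\Q(T)$ by Eisenstein's theorem. So there is $M$, depending only on $a$ and $L$, such that the $L^2$ series $H^iT^j$ with $0\le i,j<L$ are linearly independent modulo $T^M$. Their truncations remain independent modulo every large prime.

\emph{Step 1: the expansion of $I$ on $S$.} Define $\psi_i\in\cF_{a+2i}$ for $1\le i\le M$ by
\[
(a+1)\psi_1=12\psi,\qquad (a+i+1)\psi_{i+1}=-\partial\psi_i-(i-1)E_4\psi_{i-1}.
\]
These forms are regular wherever $\psi$ is, and $h(\psi_i)=O(1)$. Put $I_M=\sum_{i=1}^M\psi_it^i$. Let $x\in S$ be a point where $I$ and $\psi$ are regular. By \eqref{theta-t}, $\ord_x\theta(I-I_M)\ge M$. Since $0<a+i<\ell$ for $0\le i\le M$, Lemma \ref{order} gives
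\begin{equation}\label{approx}
\ord_x(I-I_M)>M .
\end{equation}

\emph{Step 2: independence.} For $0\le i,j<L$ and $0\le s<M$, let
\[
e_{ij,s}\in\cF_{ai-2j+2s}
\]
be the coefficient of $T^s$ in $\bigl(\sum_r\psi_rT^r\bigr)^iT^j$. We claim that the $L^2\times M$ matrix $(e_{ij,s})$ has rank $L^2$.

Trivialize $\omega$ near $z$, let $y$ be a local coordinate at $z$, and let $\varepsilon$ be the value at $z$ of the leading coefficient of $\partial$. By the recursion, $\psi_r=\gamma_ry^{1-m-r}+\cdots$ with $\gamma_1\neq0$ and
\[
\gamma_{r+1}=\varepsilon\,\frac{r+m-1}{r+a+1}\,\gamma_r .
\]
Hence $\gamma_r=\gamma\varepsilon^r[T^r]H$ for some $\gamma\neq0$. It follows that $y^{(m-1)i-j+s}e_{ij,s}$ is regular at $z$, with value $\gamma^i\varepsilon^{s-j}[T^s](H^iT^j)$. The claim follows from the choice of $M$.

\emph{Step 3: the auxiliary function.} Take the first $L^2$ columns that are independent of the columns before them. Let $s_0\ge L^2-1$ be the index of the last one, let $D\ne0$ be the corresponding minor, and let $g_{ij}$ be the cofactors of its last column. Then
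\[
\sum_{i,j}g_{ij}e_{ij,s}=0\quad(s<s_0),\qquad\sum_{i,j}g_{ij}e_{ij,s_0}=D .
\]
The forms $g_{ij}$ and $D$ are polynomials of bounded degree in the $\psi_r$. So they have bounded weight and $O(1)$ poles, and $D$ has $O(1)$ zeros. The form
\[
\Xi=\sum_{0\le i,j<L}g_{ij}I^it^j
\]
is homogeneous of bounded weight. By \eqref{approx}, it has order exactly $s_0$ at all but $O(1)$ points of $S$. In particular $\Xi\neq0$. On the other hand,
\[
h(\Xi)\le L\,h(I)+L\,h(t)+O(1).
\]
Comparing zeros and poles, we obtain
\[
(L^2-1)\nu\ell\le L(C+\nu)\ell+O(1).
\]
For large $\ell$ this contradicts \eqref{L}.
\end{proof}

\begin{prop}\label{key}
Fix $N$, $a$ and $C$, and let $\ell$ be sufficiently large. Let $\Phi\in\cF_{2-a}$ satisfy:
\begin{enumerate}
\item[(i)] $\Phi$ is regular at all but $C$ points of $S$;
\item[(ii)] $h(\theta^{a-1}\Phi)\le C$;
\item[(iii)] $U\Phi\in\cM$.
\end{enumerate}
Let $u=\beta_1\Phi+\beta_2U\Phi$ with $\beta_1,\beta_2\in\F$, and suppose that $h(Uu)\le C$. Then $\theta^au$ has no pole on $Y$ of order $m$ with $1\le m\le a+1$.
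\end{prop}

\begin{proof}
Put $\Psi=\theta^{a-1}\Phi$ and $I=\beta_1\Psi+\beta_2J(\Phi)$. Then
\[
\theta I=\theta^au=\beta_1\theta\Psi+\beta_2\theta^aU\Phi .
\]
By (ii), (iii) and \eqref{ordV}, we have $h(I)=O(\ell)$. By Lemma \ref{primitive}, $I$ is regular at all but $3C$ points of $S$.

The form $\theta^aU\Phi$ has at most simple poles on $S$ and no others. So $\theta^au$ has poles of bounded order, and they lie on $S$ or at the poles of $\Psi$. If $x\in S$, $\Phi$ is regular at $x$ and $Uu$ is regular at $\sigma x$, then $\theta^au$ is regular at $x$ by Lemma \ref{local}. Hence $h(\theta^au)=O(1)$, and Proposition \ref{stepanov} applies.
\end{proof}

\section{Forms of integral weight}\label{sec-int}

Let $f$ be as in Theorem \ref{main}(1), and put $a=2-\kappa\ge1$. We may assume that $N\ge5$. For $\gamma\in\SL_2(\Z)$, write
\[
(\theta^{a-1}f)|\gamma=\sum_{n\ge-n_0}c_\gamma(n)q^{n/N},
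\]
where $n_0\ge1$ is chosen so that no $f|\gamma$ has a term below $q^{-n_0/N}$. Some $c_\gamma(n)$ with $n<0$ is nonzero. Put $M=N\cdot n_0!$.

The form $Uf$ usually has poles at almost all points of $S$. We first show that its Hecke translates span forms with very few poles.

\begin{lemma}\label{sparse}
Let $W$ be the $\F$-span of the forms $UT_mf$ with $m\equiv1\pmod M$ and $\ell\nmid m$. For each $r$ there is $C$ such that, for large $\ell$, the space $W\cap\cM$ contains an $r$-dimensional subspace whose nonzero elements $v$ satisfy $1\le h(v)\le C$.
\end{lemma}

\begin{proof}
For $m\equiv1\pmod N$, the operator $T_m$ is given by the set of matrices of determinant $m$ that are congruent to the identity modulo $N$. This set is normalized by $\SL_2(\Z)$, so $T_m$ commutes with each $\gamma\in\SL_2(\Z)$. Put $g_m=\theta^{a-1}T_mf$, which is weakly holomorphic of weight $a$. If $m\equiv1\pmod M$, then $m$ is prime to $1,\dots,n_0$, and the usual formula for $T_m$ shows that the principal part of $g_m|\gamma$ is
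\[
\sum_{n=1}^{n_0}c_\gamma(-n)q^{-nm/N}.
\]

Let $\cM^0$ be the space of forms in $\cM$ that vanish at the cusps, and let $\mathcal E=H^0(S,\omega^a|_S)$. We pair these spaces by
\[
\langle\xi,s\rangle=\sum_{x\in S}\Res_x(\xi s).
\]
The residue theorem gives $\langle\xi,g_m|_S\rangle=-\frac12\mu_m(\xi)$, where
\[
\mu_m(\xi)=\sum_{\gamma\in\Gamma_1(N)\backslash\SL_2(\Z)}\ \sum_{n=1}^{n_0}c_\gamma(-n)\,[q^{nm/N}](\xi|\gamma).
\]

We next express the $\mu_m$ through degeneracy maps. Over $\mathbb C$, for any meromorphic form $\xi$ of weight $2-a$ vanishing at the cusps,
\[
\sum_{m\equiv1\,(M)}\bigl([q^{nm/N}](\xi|\gamma)\bigr)q^m=\frac1{nM}\sum_{i\bmod nM}e^{-2\pi\sqrt{-1}\,i/M}\,(\xi|\gamma)\Bigl(\frac{N\tau}n+\frac{Ni}{nM}\Bigr).
\]
After replacing $\tau$ by a suitable multiple $e\tau$, all these terms have a common level $\Gamma_1(N')$. Hence
\begin{equation}\label{R}
R\xi:=\sum_{m\equiv1\,(M)}\mu_m(\xi)q^{em}=\sum_j\rho_j\,\pi_j^*\xi .
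\end{equation}
Here the $\pi_j:X_1(N')\to X_1(N)$ are finitely many distinct maps induced by elements of $\GL_2^+(\Q)$, and the $\rho_j$ are nonzero algebraic numbers. The sum is not empty. Indeed, $\theta^{a-1}f$ has a pole, and we may prescribe finitely many coefficients of a meromorphic $\xi$ at the cusps so that $\mu_1(\xi)\ne0$.

These data do not depend on $\ell$, and \eqref{R} holds modulo $\fl$ for large $\ell$. The reduced maps are given by isogenies of degree prime to $\ell$. They are \'etale away from the cusps and preserve supersingularity, and any two of them agree at only $O(1)$ points. Let $X'$ be the reduction of $X_1(N')$, and let $y\in X'$ be a supersingular point at which the $\pi_j(y)$ are distinct. Then the polar coefficient of $R\xi$ at $y$ equals $\langle\xi,s_y\rangle$ for some $s_y\in\mathcal E$ with support $\{\pi_j(y)\}_j$. Given $r'$, for large $\ell$ we can choose $r'$ such points with disjoint supports. Let $\mathcal E'$ be the span of the corresponding $s_y$. It has dimension $r'$, and its elements are supported on $O(r')$ points.

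Let $\mathcal G\subset\mathcal E$ be the span of the $g_m|_S$ with $m\equiv1\pmod M$ and $\ell\nmid m$. If $\xi\in\cM^0$ is orthogonal to $\mathcal G$, then $\theta R\xi=0$. By Lemma \ref{local} on $X'$, it follows that
\[
R\xi=VUR\xi\in V H^0(X',\omega^{2-a}),
\]
a space of bounded dimension. So a subspace of bounded codimension in $\mathcal E'$ is orthogonal to every such $\xi$. This subspace lies in $\mathcal G+(\cM^0)^\perp$. By Serre duality, $(\cM^0)^\perp$ has dimension at most $\dim H^0(X,\omega^a)=O(1)$. Therefore $\mathcal E'\cap\mathcal G$ has codimension $O(1)$ in $\mathcal E'$, with a bound independent of $r'$. We choose $r'$ so that its dimension is at least $r$.

Finally, let $s\in\mathcal E'\cap\mathcal G$. Write $s=(\theta^{a-1}\phi)|_S$ with $\phi$ in the span of the $T_mf$; we may choose $\phi$ to depend linearly on $s$. By Lemma \ref{order}, $\theta^a\phi$ has a pole at $x\in S$ exactly when $s(x)\ne0$. By Lemma \ref{local}, the poles of $U\phi$ on $Y$ are simple and form the image under $\sigma$ of the support of $s$. At each cusp the polar exponents of $\phi$ are prime to $\ell$, so $U\phi$ is regular there by \eqref{VU}. The forms $U\phi$ make up the required subspace.
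\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that
\[
U^\alpha(\beta_0+\beta_1U+\beta_2U^2)f=0\quad\text{in }\F((q)),
\]
with the $\beta_i\in\F$ not all zero. After increasing $\alpha$ by at most $2$, we may assume that $\beta_0\ne0$. The $T_m$ commute with $U$, so every $v\in W$ satisfies the same relation. Thus $\beta_0+\beta_1U+\beta_2U^2$ maps $W\cap\cM$ into the kernel of $U^\alpha$ on $\cM$, which has bounded dimension by Lemma \ref{kernel}. By Lemma \ref{sparse}, there is $v\in\cM$ with
\[
1\le h(v)=O(1),\qquad\beta_0v+\beta_1Uv+\beta_2U^2v=0 .
\]

Put $u=\beta_1v+\beta_2Uv\in\cM$, so that $Uu=-\beta_0v$. The form $\Phi=v$ satisfies (i)--(iii) of Proposition \ref{key} by Lemmas \ref{bol} and \ref{kernel}, and $h(Uu)=O(1)$. But $Uu$ has a pole on $S$, so $\theta^au$ has a simple pole on $S$ by Lemma \ref{local}. For large $\ell$ this contradicts Proposition \ref{key}.
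\end{proof}

\section{Forms of half-integral weight}\label{sec-half}

Write $M^!_{\mu+1/2}(4N,\chi)$ for the space of weakly holomorphic forms of weight $\mu+\frac12$ on $\Gamma_0(4N)$ with character $\chi$. For $(m,2N)=1$, define $T(m^2)$ from Shimura's operators $T(Q^2)$ \cite{Shimura} by
\[
\sum_mT(m^2)m^{-s}=\prod_{Q\nmid2N}\bigl(1-T(Q^2)Q^{-s}+\chi(Q)^2Q^{2\mu-1-2s}\bigr)^{-1}.
\]

\begin{definition}
For $g\in M^!_{\mu+1/2}(4N,\chi)$ and a multiple $M$ of $2N$, put
\begin{align*}
\cS_Mg&:=\sum_{(m,M)=1}\bigl([q]\,T(m^2)g\bigr)q^m\\
&=\sum_{(m,M)=1}\ \sum_{d\mid m}\chi(d)\Bigl(\frac{-1}d\Bigr)^{\mu}d^{\mu-1}\bigl([q^{m^2/d^2}]g\bigr)q^m .
\end{align*}
\end{definition}

We use Borcherds' extension of the Shimura lift \cite[Theorem 14.3]{Borcherds}, which Li and Zemel \cite{LZ} worked out for arbitrary level and character. Restricting to $(m,M)=1$ replaces the lift by a linear combination of rational translates, so their result gives the following.

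\begin{lemma}[Borcherds, Li--Zemel]\label{lift}
If $\mu\ge2$, then $\cS_Mg$ is a meromorphic modular form of weight $2\mu$ on some $\Gamma_1(N')$, holomorphic at the cusps. Its poles have order at most $\mu$ and lie in a finite set of CM points of $X_1(N')$. The level $N'$ and this set can be chosen to depend only on $N$, $M$ and a bound for the orders of the poles of $g$ at the cusps.
\end{lemma}

Now let $f=\sum c(n)q^n$ be as in Theorem \ref{main}(2). We write its level as $4N$, its character as $\chi$ and its weight as $\frac32-b$, with $b\ge2$. Put $a=2b$ and $\chi'(d)=\chi(d)\bigl(\frac{-1}d\bigr)^{1-b}$.

We first normalize $f$. Zuckerman's exact formula \cite{Zuckerman}, with terms grouped by the argument of the Bessel function, has the shape
\[
c(n)=n^{(\kappa-1)/2}\sum_{\rho}P_\rho(n)I_{1-\kappa}(\rho\sqrt n)\qquad(n>0).
\]
Here $\rho$ runs through a sequence decreasing to zero, each $P_\rho$ is periodic, and the terms with $\rho\le\rho_1$ contribute $O(e^{(\rho_1+\epsilon)\sqrt n})$. Some $P_\rho$ is not identically zero, since a nonzero form of negative weight is not a polynomial in $q^{-1}$. Take the largest such $\rho$, and an integer $n_1>0$ with $P_\rho(n_1)\ne0$. A relation between $c(\ell^\alpha n)$ and $c(\ell^{\alpha+2}n)$ passes to the form $\sum c(n_1n)q^n$, and we replace $f$ by this form. Then there are $\rho>0$ and $M_0$ such that
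\begin{equation}\label{growth}
\log|c(n)|\le(\rho+o(1))\sqrt n,\qquad\log|c(m^2)|\sim\rho m\quad(m\equiv1\bmod M_0).
\end{equation}

The next lemma is a version of the weight-changing theta lift of Zemel \cite{Zemel}. We deduce it from Lemma \ref{lift} by duality.

\begin{lemma}\label{dual}
For a suitable multiple $M$ of $2N$, the series
\begin{equation}\label{Psi}
\Psi:=\theta^{a-1}\cS_Mf=\sum_{(m,M)=1}\ \sum_{de=m}\chi'(d)d^{b-1}e^{a-1}c(e^2)\,q^m
\end{equation}
is a meromorphic modular form of weight $a$ on some $\Gamma_1(N')$. It is holomorphic at the cusps, and its poles are CM points and have order at most $b$.
\end{lemma}

\begin{proof}
There are no nonzero holomorphic forms of negative weight. So by Serre duality there is $g\in M^!_{b+1/2}(4N,\overline\chi)$ that equals $q^{-1}+O(q)$ at $\infty$ and vanishes at the other cusps. For $\phi\in M^!_{3/2-b}(4N,\chi)$, let $\{\phi,g\}$ be the sum over the cusps of the residues of $\phi^-g\,dq/q$, where $\phi^-$ is the principal part at that cusp. The residue theorem gives
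\[
[q]\,T(m^2)f=-\{T(m^2)f,g\}.
\]
The action of $\GL_2^+(\Q)$ respects principal parts and residues. So the adjoint of a Hecke operator for this pairing is computed as for the Petersson product, and we obtain
\[
m^{a-1}[q]\,T(m^2)f=-\chi(m)^2\{f,T(m^2)g\}.
\]
The last pairing is a fixed linear combination of finitely many coefficients, of positive index, of the forms $(T(m^2)g)|\gamma$ with $\gamma\in\SL_2(\Z)$.

By the Bruhat decomposition, each such coefficient is a constant times a coefficient at $\infty$, either of $T(m^2)g$ or of the form obtained from it by a rational translation followed by a Fricke involution. A rational translation is a linear combination of compositions of the operators $U_d$, twists by Dirichlet characters, and $V_d$. The coefficient of $q^n$ is the coefficient of $q$ after applying $U_n$. For $m$ prime to the levels involved, each of these operators and the Fricke involution commutes with $T(m^2)$, up to the value at $m$ of a Dirichlet character (see \cite[\S3]{SS}). Hence, for suitable $M$, the series $\Psi$ is a finite sum of twists of lifts $\cS_Mg_i$, where the $g_i$ are weakly holomorphic of weight $b+\frac12$. Lemma \ref{lift} completes the proof.
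\end{proof}

The form $fE_{\ell-1}$ lies in $M^!_{\ell-b+1/2}(4N,\chi)$ and has the same poles at the cusps as $f$. By Lemma \ref{lift},
\[
\widetilde\Phi:=\cS_M(fE_{\ell-1})
\]
is meromorphic of weight $2-a+2(\ell-1)$, with poles of order at most $\ell-b$. Its level and a finite set containing its poles can be chosen independently of $\ell$. We choose $N'\ge5$ to serve for both $\Psi$ and $\widetilde\Phi$, and apply Sections \ref{sec-pre} and \ref{sec-ss} with $N'$ in place of $N$. We have
\begin{equation}\label{Phi}
\widetilde\Phi\equiv\sum_{(m,M)=1}\ \sum_{d\mid m,\ \ell\nmid d}\chi'(d)d^{-b}c(m^2/d^2)\,q^m\pmod\fl .
\end{equation}
Since $b\ge2$, comparison with \eqref{Psi} gives $\theta^{a-1}\widetilde\Phi\equiv\Psi\pmod\fl$.

Fix a prime $Q\equiv1\pmod{MM_0N'}$ and an integer $r$. For $0\le i<r$, let $\Psi_i$ be the reduction of $T_Q^i\Psi$, and let $\Phi_i$ be $A^{-2}$ times the reduction of $Q^{(a-1)i}T_Q^i\widetilde\Phi$. Then $\theta^{a-1}\Phi_i=\Psi_i$.

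\begin{lemma}\label{halfforms}
Let $\ell$ be large, and let $\Phi$ be a nontrivial $\F$-linear combination of $\Phi_0,\dots,\Phi_{r-1}$. Then $\Phi\in\cF_{2-a}$ satisfies (i)--(iii) of Proposition \ref{key}, with $C$ independent of $\ell$. Moreover, $\theta^{a-1}\Phi$ has a pole on $Y$ of order $m$ with $1\le m\le b$.
\end{lemma}

\begin{proof}
The poles of the forms $T_Q^i\Psi$ and $T_Q^i\widetilde\Phi$ lie at finitely many CM points. Choose a holomorphic form $\mathcal H$ of level one with integer coefficients that is nonzero at the cusp, vanishes at these points, and has only simple zeros in the upper half-plane. For example, $\mathcal H$ can be $E_4E_6$ times a separable polynomial in $j$ that is nonzero at $0$ and $1728$, times a power of the discriminant form. For large $\ell$, its reduction has simple zeros on $X$, forming a set $Z\subset Y$ of bounded size.

The forms $\mathcal H^{b}T_Q^i\Psi$ and $\mathcal H^{\ell-b}T_Q^i\widetilde\Phi$ are holomorphic with $\fl$-integral coefficients. Hence $\Phi\in\cF_{2-a}$ and, with $\Psi_*=\theta^{a-1}\Phi$,
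\begin{equation}\label{bounds}
\ord_x\Psi_*\ge-b\,\ord_x\mathcal H,\qquad\ord_x\Phi\ge-(\ell-b)\ord_x\mathcal H-2\ord_xA .
\end{equation}
This gives (ii).

Let $x\in S\setminus Z$. If $\ord_x\Phi=i\in\{-1,-2\}$, we apply Lemma \ref{order} $a-1$ times. The relevant numbers are $2-a+i,\dots,i$, none of which is divisible by $\ell$. So $\Psi_*$ has a pole at $x$, contrary to \eqref{bounds}. This gives (i).

By \eqref{VU}, $VU\Phi=\Phi-A^{-2}\theta^{\ell-a}\Psi_*$. For $x\in Y$, Lemma \ref{order} and \eqref{bounds} therefore give
\[
\ord_xVU\Phi\ge b-\ell-2\ord_xA .
\]
By \eqref{ordV}, $U\Phi$ is regular on $Y\setminus S$, and on $S$ we have $\ell\ord_{\sigma x}U\Phi\ge-\ell-b>-2\ell$. As $\Phi$ is regular at the cusps, so is $U\Phi$. This gives (iii).

Finally, by \eqref{growth} and \eqref{Psi},
\[
\log\bigl|[q^m]T_Q^i\Psi\bigr|\sim\rho Q^im
\]
as $m\to\infty$ with $m\equiv1\pmod{QMM_0}$. So the series $T_Q^i\Psi$, together with a basis of the holomorphic forms of weight $a$ on $\Gamma_1(N')$, are linearly independent. They remain so modulo $\fl$ for large $\ell$. Since $a\ge4$, every element of $H^0(X,\omega^a)$ is a combination of the reductions of that basis. Thus $\Psi_*$ has a pole. By \eqref{bounds}, it lies on $Y$ and has order at most $b$.
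\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that
\[
\beta_1c(\ell^\alpha n)+\beta_2c(\ell^{\alpha+2}n)=0\quad\text{in }\F
\]
for all $n$, with $(\beta_1,\beta_2)\neq(0,0)$. After increasing $\alpha$ by $2$ if necessary, we may assume that $\beta_1\ne0$. By \eqref{Phi}, applying $U$ to $\Phi_0$ replaces each $c(n)$ by $c(\ell^2n)$. Since $T_Q$ commutes with $U$, it follows that
\[
U^\alpha(\beta_1+\beta_2U)\Phi_i=0\qquad(0\le i<r).
\]
The forms $U(\beta_1+\beta_2U)\Phi_i$ lie in $\cM$ and are killed by $U^\alpha$. Take $r$ larger than the bound in Lemma \ref{kernel}. Then there is a nontrivial combination $\Phi$ of the $\Phi_i$ such that $u=\beta_1\Phi+\beta_2U\Phi$ satisfies $Uu=0$.

By Lemma \ref{halfforms}, $\Psi_*=\theta^{a-1}\Phi$ has a pole on $Y$ of order $m$ with $1\le m\le a/2$. Neither $m$ nor $a-m$ is divisible by $\ell$, so $\theta\Psi_*$ has a pole of order $m+1$ there by Lemma \ref{order}. By Lemma \ref{local}, $\theta^aU\Phi$ has at most simple poles. Hence
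\[
\theta^au=\beta_1\theta\Psi_*+\beta_2\theta^aU\Phi
\]
has a pole of order $m+1\le a+1$ on $Y$. For large $\ell$ this contradicts Proposition \ref{key}.
\end{proof}

\section{Partitions and broken diamonds}\label{sec-app}

For $k\ge1$ and a prime $\ell\ge5$, let $\lambda_{\ell,\alpha}$ be the least nonnegative solution of $12\lambda\equiv k+1\pmod{\ell^\alpha}$.

\begin{theorem}\label{thm-partitions}
Fix $\alpha\ge1$ and $k\ge1$. For all sufficiently large primes $\ell$, there are no integers $\beta_1,\beta_2$, not both divisible by $\ell$, such that
\[
\beta_1\,p(\ell^\alpha n+\delta_{\ell,\alpha})+\beta_2\,p(\ell^{\alpha+2}n+\delta_{\ell,\alpha+2})\equiv0\pmod\ell
\]
for all $n\ge0$. The same is true of the congruence
\[
\beta_1\,\Delta_k(\ell^\alpha n+\lambda_{\ell,\alpha})+\beta_2\,\Delta_k(\ell^{\alpha+2}n+\lambda_{\ell,\alpha+2})\equiv0\pmod\ell .
\]
\end{theorem}

\begin{proof}
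The eta-quotients
\begin{align*}
\frac1{\eta(24\tau)}&=\sum_{n\ge0}p(n)q^{24n-1},\\
\frac{\eta(24\tau)\,\eta(12(2k+1)\tau)}{\eta(12\tau)^3\,\eta(24(2k+1)\tau)}&=\sum_{n\ge0}\Delta_k(n)q^{12n-k-1}
\end{align*}
have weights $-\frac12$ and $-1$, and both have a pole at $\infty$.

Write $24\delta_{\ell,\alpha}-1=\ell^\alpha r$ with $0<r<24$. Since $\ell^2\equiv1\pmod{24}$, the same $r$ occurs for $\alpha+2$. So the first congruence says that $\beta_1c(\ell^\alpha n')+\beta_2c(\ell^{\alpha+2}n')\equiv0$ for $n'=24n+r$ with $n\ge0$, where $c$ denotes the coefficients of the first eta-quotient. For every other integer $n'$, both coefficients are zero. Theorem \ref{main}(2) now applies.

For $\ell>k+1$, write $12\lambda_{\ell,\alpha}-k-1=\ell^\alpha r$ with $0\le r<12$. The same argument reduces the second congruence to Theorem \ref{main}(1).
\end{proof}

\end{document}
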